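\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\Me}{\mathcal{M}_{3,\eta}}
\newcommand{\Mg}{\mathcal{M}_{3,\langle\eta\rangle}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}

\title[Genus $3$ curves with $3$-torsion]{The rationality of the moduli of genus $3$ curves with a $3$-torsion class: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This note gives a normal form for a general curve $C$ of genus $3$ together with a divisor class $\eta$ of order $3$, and uses it to shorten the proof of a rationality theorem of Bauer and Catanese. The ground field $k$ is algebraically closed, of any characteristic. We write $\Me$ for the moduli space of the pairs $(C,\eta)$, and $\Mg$ for that of the pairs $(C,\langle\eta\rangle)$.

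Bauer and Catanese \cite{BC} map $C$ to $\PP^1\times\PP^1$ by the pencils $|K_C\pm\eta|$. They classify the possible singularities of the image, blow them up, and locate them by studying several linear systems on the resulting surface. They then compute fields of invariants, with separate arguments in characteristic $2$, in characteristic $3$, and in the remaining characteristics.

Here we stay on the smooth plane quartic. Three translates of the theta divisor always meet, so there are effective divisors $D_0,D_1,D_2$ of degree $2$ whose classes are cyclically permuted by $\eta$. They give three members of each of the two pencils, hence two linear relations, and these relations yield the equation of $C$.

Indices $i,j$ are read modulo $3$. Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of $X_0,X_1,X_2$. For a quadratic form $w(X_0,X_1,X_2)$ put
\[
C_w:=\{w(\sigma_2-w)=\sigma_1\sigma_3\}\subset\PP^2,
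\qquad D_i(w):=\{X_i=w=0\}\subset C_w .
\]
In Section 1 we prove:

\begin{teo}\label{normal}
Let $C$ be a general curve of genus $3$ over a field $k'\supset k$, and let $\eta$ be a $k'$-point of order $3$ of its Jacobian. Over some extension of $k'$ of degree at most $6$ there are a quadratic form $w$ and an isomorphism $C\cong C_w$ under which $\eta$ is the class of $D_{i+1}(w)-D_i(w)$ for every $i$.
\end{teo}

The equation of $C_w$ has twelve visible symmetries: we may permute the variables, and we may replace $w$ by $\sigma_2-w$. Six of them preserve $\eta$ and the other six change its sign. Together with the degree bound in Theorem \ref{normal}, this identifies both moduli spaces birationally with quotients of the space $\Aff^6$ of quadratic forms. In Section 2 we write down coordinates on these quotients, and obtain:

\begin{teo}[Bauer--Catanese]\label{main}
In every characteristic,

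1) $\Me$ is an irreducible rational variety;

2) $\Mg$ is an irreducible rational variety.
\end{teo}

The same formulae serve in all characteristics. We use no result of \cite{BC}, and irreducibility is proved rather than assumed. The outside input consists of standard facts on the theta divisor and on the general curve, which are stated where they are needed.

Several ingredients have precedents. The pencils $|K_C\pm\eta|$, the group of order $12$, and the parameter count excluding $\eta\equiv P-P'$ come from \cite{BC}. In genus $4$, Bauer and Verra \cite{BV} intersect the surface of effective classes of degree $2$ with its translate by $\eta$, in order to find the nodes of a plane model. Our choice of invariants is an explicit instance of the ``no-name'' method (see \cite{BK}), and similar mixed symmetric functions are used in \cite{BC}, following \cite{Ca}. A different description of $3$-torsion on plane quartics, by contact cubics, is given in \cite{LR}. We know of no earlier occurrence of the normal form $C_w$.

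\section{The quartic equation of a pair $(C,\eta)$}

We first say what ``general'' means. In the $15$-dimensional space of ternary quartic forms over $k$, consider the following three families.

\begin{itemize}
\item[(I)] The forms cutting out divisors $3P+Q$ and $3P'+Q$ on two distinct lines which meet at $Q$. The lines and the points depend on $4+2$ parameters. They determine the two restrictions of the form up to $2$ scalars, and the forms vanishing on both lines make up a space of dimension $6$.
\item[(II)] The forms $\lambda qq'+\mu\ell m^3$, where $\ell,m$ are lines and $q,q'$ are conics containing a common divisor of degree $2$ of $\ell$. The lines, the divisor, the conics and the scalars $\lambda,\mu$ depend on $4+2+(3+3)+2$ parameters.
\item[(III)] The forms $w(\sigma_2-w)-\sigma_1\sigma_3$, where $w$ is a quadratic form and $\sigma_1,\sigma_2,\sigma_3$ are evaluated at three linearly \emph{dependent} linear forms. These depend on $6+8$ parameters.
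\end{itemize}

Each family is stable under $GL_3$ and has dimension at most $14$. Hence the closure $Z$ of their union is a proper $GL_3$-stable closed subset. A curve over a field $k'\supset k$ will be called \emph{general} if it is a smooth plane quartic whose equation is not in $Z$. This holds on a dense open subset of $\mathcal{M}_3$, and in particular at its generic point.

For the rest of this section $C$ is general, $\eta$ has order $3$, and $\equiv$ denotes linear equivalence. We identify $H^0(K_C)$ and $H^0(2K_C)$ with the spaces of linear and of quadratic forms. An effective divisor $D$ of degree $2$ has $h^0(D)=h^0(K_C-D)=1$. So it lies on a unique line, and we write $D+D'$ for the divisor cut out by that line.

\begin{df}
A \emph{triangle} for $\eta$ is a triple $(D_0,D_1,D_2)$ of effective divisors of degree $2$ on $C$ with $D_{i+1}-D_i\equiv\eta$ for all $i$.
\end{df}

Note that $(D_0',D_1',D_2')$ is then a triangle for $-\eta$.

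\begin{lem}\label{nondeg}
In any triangle:

1) the $D_i$ are pairwise disjoint, and so are the $D_i'$;

2) $D_i\neq D_i'$ for every $i$.
\end{lem}

\begin{proof}
We may work over an algebraically closed field.

1) Suppose $D_i=P+R$ and $D_j=P'+R$ with $i\neq j$. Then $P-P'\equiv\pm\eta$, so $P\neq P'$ and $3P\equiv 3P'$. Thus $h^0(3P)\geq 2$, and Riemann--Roch gives a point $Q$ with $K_C\equiv 3P+Q\equiv 3P'+Q$. This puts $C$ in family (I), a contradiction. The same argument applies to the triangle $(D_0',D_1',D_2')$.

2) Suppose, say, that $D_0=D_0'$. Then $K_C\equiv 2D_0\equiv D_1+D_2$. Since $3D_0\equiv3D_1\equiv3D_2$, there are linear forms $\ell,m$ and quadratic forms $q,q'$ cutting out, respectively,
\[
2D_0,\qquad D_1+D_2,\qquad D_0+3D_1,\qquad D_0+3D_2 .
\]
The forms $qq'$ and $\ell m^3$ cut out the same divisor, so $qq'+\mu\ell m^3$ vanishes on $C$ for some scalar $\mu$. It is not the zero polynomial, because by 1) the form $m$ divides neither $q$ nor $q'$. Hence it is an equation of $C$. As $D_0$ lies on $\ell$, $q$ and $q'$, this puts $C$ in family (II), a contradiction.
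\end{proof}

\begin{prop}\label{equation}
Let $(D_0,D_1,D_2)$ be a triangle. Over any field over which $C$ and the $D_i$ are defined, there are coordinates $X_0,X_1,X_2$ on the plane and a quadratic form $w$ such that $C=C_w$ and $D_i=D_i(w)$ for all $i$.
\end{prop}

\begin{proof}
Represent $\eta$ by $D_1-D_0$. Since $H^0$ commutes with field extension, we can choose over the given field sections $x_i\in H^0(K_C-\eta)$ and $y_i\in H^0(K_C+\eta)$ with
\[
\dv x_i=D_{i+1}+D_{i+2}',\qquad \dv y_i=D_{i+1}'+D_{i+2}.
\]
No two of the $x_i$ are proportional. Indeed, by part 1) of Lemma \ref{nondeg}, the equality $D_{i+1}+D_{i+2}'=D_{i+2}+D_i'$ would force $D_{i+2}=D_{i+2}'$, against part 2). The same holds for the $y_i$. But $h^0(K_C\pm\eta)=2$, so each triple satisfies a linear relation with three nonzero coefficients. After rescaling,
\begin{equation}\label{rel}
x_0+x_1+x_2=0,\qquad y_0+y_1+y_2=0 .
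\end{equation}

Let $\ell_i$ be a linear form cutting out $D_i+D_i'$. Comparing divisors gives $x_iy_i=c_i\ell_{i+1}\ell_{i+2}$ with scalars $c_i\neq0$. Put $X_i:=\ell_i/c_i$ and divide all the $y_i$ by $c_0c_1c_2$. Then \eqref{rel} still holds, and
\[
e_i:=x_iy_i=X_{i+1}X_{i+2}.
\]
We do not yet know that the $X_i$ are independent. In any case their symmetric functions satisfy
\[
\sigma_2=e_0+e_1+e_2,\qquad \sigma_1\sigma_3=e_0e_1+e_1e_2+e_2e_0 .
\]

Consider the quadratic forms
\[
q:=x_0y_1,\qquad q':=x_1y_0,\qquad w:=e_2-q .
\]
By \eqref{rel} we have $e_2=(x_0+x_1)(y_0+y_1)=e_0+e_1+q+q'$. Hence $\sigma_2-w=e_2-q'$, and we get an identity of quartic forms
\[
F:=w(\sigma_2-w)-\sigma_1\sigma_3=(e_2-q)(e_2-q')-\sigma_1\sigma_3=qq'-e_0e_1 .
\]
On $C$ both $qq'$ and $e_0e_1$ equal $x_0x_1y_0y_1$, so $F$ vanishes on $C$.

Suppose that $F$ is the zero polynomial. Then $qq'=X_0X_1X_2^2$, so $X_2$ divides $q$ or $q'$. Thus $D_2+D_2'$ is contained in one of
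\[
\dv q=D_0+D_1+2D_2',\qquad \dv q'=D_0'+D_1'+2D_2 .
\]
In either case part 1) of Lemma \ref{nondeg} gives $D_2=D_2'$, against part 2). Therefore $F$ is an equation of $C$. Since $C$ is not in family (III), the $X_i$ are independent, and in these coordinates $C=C_w$.

Finally, \eqref{rel} gives
\[
w=x_2y_2-x_0y_1=x_0y_0-x_1y_2 .
\]
The first expression vanishes on $D_0+D_1$ and the second on $D_1+D_2$, so $D_i\subset D_i(w)$ for all $i$. The form $X_i$ does not divide $w$, since otherwise it would divide $F$. So $D_i(w)$ has length $2$ and equals $D_i$.
\end{proof}

To find triangles we use two standard facts, valid for a non-hyperelliptic curve of genus $3$ in any characteristic (see \cite[\S\S5--6]{Mi} and \cite[\S16]{Mu}).

\begin{itemize}
\item The Abel map is an isomorphism from the symmetric square $C^{(2)}$ onto the theta divisor $\Theta\subset\Pic^2(C)$. The tangent plane to $\Theta$ at $D$ is the annihilator of $H^0(K_C-D)$ in $H^1(\hol_C)=H^0(K_C)^*$.
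\item The divisor $\Theta$ is a principal polarization, so $\Theta^3=3!=6$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{normal}]
By the first fact, over any extension of $k'$, sending a triangle for $\eta$ to the class of $D_0$ identifies the triangles with the rational points of the $k'$-scheme
\[
T:=\Theta\cap(\Theta-\eta)\cap(\Theta-2\eta).
\]
At a geometric point of $T$, the tangent planes to the three translates are the annihilators of the forms $X_0,X_1,X_2$ of Proposition \ref{equation}. These forms are independent, so the intersection is everywhere transversal. Hence $T$ is finite, of length $\Theta^3=6$. It therefore has a point over an extension of $k'$ of degree at most $6$, and we apply Proposition \ref{equation} to the corresponding triangle.
\end{proof}

\section{Rationality of the two moduli spaces}

The variety $\mathcal{M}_3$ is irreducible of dimension $6$. The non-hyperelliptic curves without nontrivial automorphisms form an open subset $B$, which is nonempty in every characteristic \cite{Po} and carries a universal curve. Let $J\to B$ be the relative Jacobian. As our question is birational, we take for $\Me$ the complement of the zero section in $J[3]$, with its reduced structure. Then $\Mg$ is its quotient by $\eta\mapsto-\eta$.

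Since $J[3]$ is finite and flat over $B$, every component of $\Me$ dominates $B$ and has dimension $6$. The space $\Me$ is nonempty also in characteristic $3$, because the generic curve is ordinary (see \cite[Theorem 2.3]{FG}).

Let $\Aff^6$ be the space of quadratic forms
\[
w=\sum_i\alpha_iX_i^2+\sum_i\beta_iX_{i+1}X_{i+2},
\]
and let $E$ be its function field. The group $\mathfrak{S}_3$ permutes the variables, hence the pairs $(\alpha_i,\beta_i)$. It commutes with the involution
\[
\iota:\ w\mapsto\sigma_2-w,\qquad (\alpha_i,\beta_i)\mapsto(-\alpha_i,\,1-\beta_i).
\]
This gives a faithful action of $G:=\mathfrak{S}_3\times\langle\iota\rangle$, a group of order $12$. Let $\chi:G\to\{\pm1\}\subset\mathbb{Z}$ be the character which is the sign on $\mathfrak{S}_3$ and has $\chi(\iota)=-1$. Its kernel $H$ has order $6$.

\begin{prop}\label{fields}
The space $\Me$ is irreducible, and
\[
k(\Me)\cong E^H,\qquad k(\Mg)\cong E^G .
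\]
\end{prop}

\begin{proof}
Let $k'$ be the function field of a component of $\Me$, and let $(C,\eta)$ be the tautological pair over $k'$. Theorem \ref{normal} provides an extension $k''/k'$ of degree at most $6$ and a form $w$ over $k''$. Let $k(w)\subset k''$ be the field generated over $k$ by the six coefficients of $w$, and let $\eta_w$ be the class of $D_1(w)-D_0(w)$.

The pair $(C_w,\eta_w)$ is defined over $k(w)$, and is isomorphic to $(C,\eta)$ over $k''$. So the classifying map $\Spec k''\to\Me$ factors through $\Spec k(w)$, which means that
\[
k'\subset k(w)\subset k'' .
\]
Since $k'$ has transcendence degree $6$, the coefficients of $w$ are algebraically independent. Thus $w$ is the generic quadratic form and $k(w)=E$.

It follows that $w\mapsto(C_w,\eta_w)$ defines a rational map $\Phi:\Aff^6\dashrightarrow\Me$ which dominates the chosen component. The component was arbitrary, and the definition of $\Phi$ does not involve it. Hence $\Me$ is irreducible, and $\Phi$ embeds its function field $k'$ in $E$ with $[E:k']\leq6$. This bounds the full degree, including any inseparable part.

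A permutation $\pi$ of the variables gives an isomorphism $C_w\cong C_{\pi w}$ which permutes the three divisors accordingly. As $D_j(w)-D_i(w)\equiv(j-i)\eta_w$, it multiplies the class by the sign of $\pi$. Next, $C_{\iota w}=C_w$, and on the line $X_i=0$ the equation of this curve becomes $w(\sigma_2-w)=0$. So $D_i(\iota w)=D_i(w)'$ and $\eta_{\iota w}=-\eta_w$. Altogether
\[
\Phi(gw)=(C_w,\chi(g)\eta_w)\qquad\text{for all } g\in G .
\]
Therefore $k'\subset E^H$, and equality holds because $[E:E^H]=6$. The involution $\eta\mapsto-\eta$ acts on $k'=E^H$ as $\iota$, so its fixed field is $E^G$.
\end{proof}

It remains to compute the two fields. Put
\[
a:=\sum_i\alpha_i,\qquad t_i:=\alpha_i/a,\qquad b:=\sum_it_i\beta_i,
\]
so that $t_0+t_1+t_2=1$. The group $\mathfrak{S}_3$ fixes $a$ and $b$, and permutes the pairs $(t_i,\beta_i-b)$. The involution $\iota$ fixes the $t_i$ and sends $b$ to $1-b$; it changes the sign of $a$, of $2b-1$ and of each $\beta_i-b$. Hence the functions
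\begin{gather*}
s_2:=t_0t_1+t_1t_2+t_2t_0,\qquad s_3:=t_0t_1t_2,\qquad u:=b(1-b),\\
z_1:=a(2b-1),\qquad z_2:=a\sum_i(\beta_i-b),\qquad z_3:=a\sum_it_i^2(\beta_i-b)
\end{gather*}
are $G$-invariant. The function
\[
v:=b\sum_it_i^2t_{i+1}+(1-b)\sum_it_it_{i+1}^2
\]
is $H$-invariant, because even permutations fix the two sums and odd permutations exchange them.

\begin{prop}\label{invariants}
We have
\[
E^H=k(s_2,s_3,z_1,z_2,z_3,v),\qquad E^G=k(s_2,s_3,z_1,z_2,z_3,u).
\]
\end{prop}

\begin{proof}
Write $s,t,z$ for the respective tuples. We claim that $E=k(t,z,b)$. The function $2b-1$ is nonzero in every characteristic, so $k(t,z,b)$ contains $a$, and hence each $\alpha_i=at_i$. For $n=0,1,2$ the sums $\sum_it_i^n(\beta_i-b)$ equal $z_2/a$, $0$ and $z_3/a$. Solving this Vandermonde system recovers the $\beta_i$, which proves the claim.

The $t_i$ are the roots of $Y^3-Y^2+s_2Y-s_3$, so
\[
[E:k(s,z,b)]\leq 6 .
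\]
Since $b^2-b+u=0$, it follows that $[E:k(s,z,u)]\leq12=|G|$. As $k(s,z,u)\subset E^G$, the two fields are equal.

Finally, $v$ is a polynomial of degree one in $b$ over $k(t)$, with leading coefficient $(t_0-t_1)(t_0-t_2)(t_1-t_2)\neq0$. So $E=k(t,z,v)$, and $[E:k(s,z,v)]\leq6=|H|$. As $k(s,z,v)\subset E^H$, these two fields are equal as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{fields}, the space $\Me$ and its quotient $\Mg$ are irreducible, with function fields $E^H$ and $E^G$. Each of these fields has transcendence degree $6$ over $k$, and is generated by six elements by Proposition \ref{invariants}. Both are therefore purely transcendental.
\end{proof}

\end{document}
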